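# Recovering the hadronic $W^*$ decays of the 125 GeV Higgs boson with forward proton tagging at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the central exclusive production of the Standard Model Higgs boson in the channel $H\to WW^*\to \ell\nu jj$ with the off-shell $W$ decaying to jets. This mode has been limited by the QCD process $gg\to Wq\bar q'$. We obtain the fully differential leading-order ratio of this background to the signal in closed form, and hence the optimal selection. The ratio is independent of the gluon densities and of the gap survival factor. For $M_H=125$ GeV, weighting events by the squared product of the jet transverse momenta raises the signal to background ratio from 0.13 to an effective value of 0.92, at an effective efficiency of 59%. The luminosity needed for a given significance against this background falls by a factor of about three. The results are analytic and at parton level, and do not include pile-up.

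## 1 Introduction

Tagging both outgoing protons at the LHC gives access to the central exclusive process $pp\to p\oplus H\oplus p$, in which the Higgs boson is produced with nothing else [1, 2]. The process has two useful features. The fusing gluons are, to a good approximation, in a colour-singlet, $J_z=0$, parity-even state. The proton momenta also fix the mass of the central system, even when it contains a neutrino.

For a mass of 125 GeV, detectors 420 m from the interaction point are needed. The CMS study for the High-Luminosity LHC [3] quotes a mass resolution of about 3 GeV, and about 600 double-tagged Higgs events per ab$^{-1}$ for a cross section of 1.7 fb. It also quotes a lower prediction of 0.4 fb. At such rates, every usable decay mode matters.

The $WW$ channel was analysed by Cox et al. [4], who found a visible signal for $140<M_H<200$ GeV and a marginal one at 120 GeV. Their main difficulty below the $WW$ threshold was the background $gg\to Wq\bar q'$, in which the two quarks imitate a hadronic $W^*$. It can be removed by requiring the di-jet mass to be near $m_W$. At 120 GeV, however, this reduces the triggered semi-leptonic signal from 0.028 fb to 0.002 fb.

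Khoze, Ryskin and Stirling [5] calculated the background numerically for jets with $|\eta|<2.5$. They found that a minimum di-jet mass does not improve the significance, and left open the use of lepton angles and of azimuthal correlations between the jets. Later surveys [6, 7] rely on these results, and the FP420 report [7] still lists this background as potentially dangerous. We know of no subsequent optimisation.

In this paper we solve the optimisation problem at leading order and apply the solution at the physical Higgs mass. The maximally helicity violating amplitudes that we need are known [8], and such amplitudes have been used for other exclusive final states [9]. Likelihood ratios and event weights are also standard tools [10, 11]. What is new is the closed form (12) for the ratio of the exclusive background to the signal, and the resulting gain in sensitivity, shown in table 2.

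In section 2 we describe the signal and introduce the event weight. In section 3 we derive the background and compare the two, and in section 4 we conclude.

## 2 The Signal

We work in the framework of [4, 5]: lowest-order hard amplitudes, massless light fermions and forward outgoing protons. The exclusive cross section is then an effective gluon luminosity times a hard cross section [1]. The latter is built from the averaged amplitude

$$
\overline{\mathcal M}=\frac18\sum_{c=1}^{8}\;\frac12\sum_{i=x,y}\mathcal M^{cc}(e_i,e_i), \tag{1}
$$

where $c$ is the gluon colour and $e_x,e_y$ are the transverse polarisation vectors. The luminosity contains the gluon densities, the Sudakov factor and the gap survival factor. It is common to signal and background, and cancels in their ratio.

We label the quark, antiquark, lepton and antilepton by 1, 2, 3 and 4, which covers both $W$ charges. Our spinor conventions are $s_{ij}=\langle ij\rangle[ji]$ and $\langle i|\gamma^\mu|j]\langle k|\gamma_\mu|l]=2\langle ik\rangle[lj]$. A vector inside a spinor string is contracted with $\gamma_\mu$. We write $P=p_3+p_4$, $L^\mu=\langle3|\gamma^\mu|4]$, $M=M_H$, and $\hat s$ for the squared central mass.

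The $ggH$ vertex contributes $\alpha_sF\hat s/(6\pi v_0)$ to (1). Here $v_0=2m_W/g$, and $F\simeq1.03$ is the top-loop form factor. Therefore

$$
\overline{\mathcal M}_S=\frac{\alpha_sFg^2\hat s}{12\pi}\;\frac{g^2}{2}\,\frac{X_0}{D_H\,(s_{12}-m_W^2)\,D_W},\qquad X_0=\langle1|L|2]=2\langle13\rangle[42], \tag{2}
$$

where $D_H=\hat s-M^2+iM\Gamma_H$ and $D_W$ is the denominator of the leptonic $W$ propagator. We omit the overall sign, and the quark colour and CKM factors, which the background shares.

When integrating, we put the leptonic $W$ on shell and use

$$
\mu=\frac{m_W^2}{M^2},\qquad t=\frac{s_{12}}{M^2},\qquad x_i=\frac{2P\cdot p_i}{M^2},\qquad v=x_1x_2-\mu t .
$$

Then $x_1+x_2=1-\mu-t$. With $\lambda=(1-\mu-t)^2-4\mu t$ and $x_1-x_2=\sqrt\lambda\,y$, we have

$$
v=\tfrac14\lambda(1-y^2),\qquad dx_1dx_2=\tfrac12\sqrt\lambda\,dt\,dy,\qquad |y|\le1,\qquad 0\le t\le t_m=(1-\sqrt\mu)^2 .
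$$

The average of $|X_0|^2=4s_{13}s_{24}$ over the lepton direction in the $W$ rest frame is $\frac23M^4(x_1x_2+\mu t)$. Up to a constant, the signal therefore has the familiar three-body distribution [12]

$$
f_S=\frac{v+2\mu t}{\mu(\mu-t)^2}. \tag{3}
$$

It does not depend on the direction $\mathbf n$ of the beam in the Higgs rest frame. Below, $\langle\cdots\rangle$ denotes the average over $\mathbf n$, and $\int$ denotes $\int dx_1dx_2\,\langle\cdots\rangle$.

The background will turn out to be inversely proportional to

$$
q=\left(\frac{4\,p_{T1}\,p_{T2}}{M^2}\right)^2, \tag{4}
$$

so we use $q$ as an event weight. It is invariant under boosts along the beam and requires neither flavour tagging nor the neutrino momentum.

Let $\mathbf n_i$ be the jet directions in the Higgs rest frame, and put $c_i=\mathbf n\cdot\mathbf n_i$ and $C=\mathbf n_1\cdot\mathbf n_2$. The jet energies are $M(x_i+t)/2$, and $(x_1+t)(x_2+t)=v+t$. Hence

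$$
q=(v+t)^2(1-c_1^2)(1-c_2^2),\qquad C=\frac{v-t}{v+t}.
$$

To average over $\mathbf n$, we expand in Legendre polynomials,

$$
1-c^2=\tfrac23(1-P_2),\qquad (1-c^2)^2=\tfrac8{15}-\tfrac{16}{21}P_2+\tfrac8{35}P_4,
$$

and use $\langle P_k(c_1)P_l(c_2)\rangle=\delta_{kl}P_l(C)/(2l+1)$. This gives

$$
\langle q\rangle=\frac8{15}\,Q,\qquad \langle q^2\rangle=\frac{128}{315}\,Q^2,\qquad Q=\frac{3+C^2}{4}(v+t)^2=v^2+vt+t^2 . \tag{5}
$$

We need the three moments $N_k=\int q^kf_S$, $k=0,1,2$. Their integrands are polynomials in $v$, and the $y$-average of $v^k$ is $(\lambda/2)^k\,k!/(2k+1)!!$. Only an elementary integral over $t$ remains.

We take $M=125$ GeV and $m_W=80.4$ GeV, so that $\mu=0.41371$ and $t_m=0.12731$. After the substitution $t=t_m(1-\xi^2)$, each integrand is analytic and even in $\xi$, and vanishes at $\xi=0$. The nine-point Gauss–Legendre rule then has only four distinct terms, listed in table 1. As a check, its weights sum to $0.04929$, in agreement with the exact Dalitz area $(1-\mu^2)/2+\mu\ln\mu$.

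| $t_i$ | $10^2\,W_i$ | $f_S$ | $10^3\,qf_S$ | $10^5\,q^2f_S$ | $10^4\,\kappa q^2f_B$ |
|---|---|---|---|---|---|
| 0.11392 | 0.4798 | 2.690 | 19.63 | 20.48 | 27.47 |
| 0.07941 | 1.4420 | 1.874 | 8.603 | 5.726 | 11.27 |
| 0.03833 | 1.8714 | 1.221 | 3.462 | 1.551 | 2.945 |
| 0.00798 | 1.1355 | 0.883 | 2.299 | 1.011 | 0.513 |

Table 1: The integrands, averaged over $\mathbf n$ and $y$. Each integral is the sum of a column with the weights $W_i$, which include the Jacobian. The last column is derived in section 3.

The moments and the effective efficiency $\epsilon$ of the weighting are

$$
N_0=0.0728,\qquad N_1=3.09\times10^{-4},\qquad N_2=2.21\times10^{-6},\qquad \epsilon\equiv\frac{N_1^2}{N_0N_2}=0.59 . \tag{6}
$$

## 3 The Backgrounds

The main background is $gg\to q\bar q'W(\to\ell\nu)$. The colour projection in (1) removes the diagrams with a three-gluon vertex, and gives the other six the common factor $C_F/8=1/6$. Their sum $T$, stripped of couplings, is thus the amplitude for two photons. We first calculate it for the two equal-helicity states, keeping track of their relative phase.

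Let $a$ and $b$ be minus the incoming gluon momenta. For positive helicities, choose $\varepsilon_a^\mu=\langle1|\gamma^\mu|a]/(\sqrt2\langle1a\rangle)$, and likewise for $b$. Since $\langle1|\varepsilon_{a}=\langle1|\varepsilon_{b}=0$, only the two diagrams with the $W$ next to the outgoing quark survive. With $R=p_2+a+b$,

$$
\begin{aligned}
T_+&=\frac{\langle1|L\,R\,\varepsilon_a\,(p_2+b)\,\varepsilon_b|2]}{R^2\,s_{2b}}+(a\leftrightarrow b)\\
&=\frac{2\langle1|LR|1\rangle}{R^2\langle1a\rangle\langle1b\rangle}\left(\frac{[a|R|1\rangle}{\langle2b\rangle}+\frac{[b|R|1\rangle}{\langle2a\rangle}\right)
=\frac{2\langle12\rangle\,\langle1|LP|1\rangle}{\langle1a\rangle\langle1b\rangle\langle2a\rangle\langle2b\rangle}.
\end{aligned}\tag{7}
$$

The last step uses $\langle2|(a+b)R|1\rangle=R^2\langle21\rangle$ and $R|1\rangle=-P|1\rangle$.

For negative helicities, choose $\varepsilon_a^\mu=\langle a|\gamma^\mu|2]/(\sqrt2[a2])$. Now the $W$ must be next to the antiquark, and the same steps give

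$$
T_-=\frac{2[12]\,[2|PL|2]}{[1a][1b][2a][2b]}. \tag{8}
$$

Both results agree in form with the known amplitudes [8].

With $e_\pm=(e_x\pm ie_y)/\sqrt2$, the average in (1) is $\frac12[T(e_+,e_-)+T(e_-,e_+)]$. By gauge invariance, each gluon may be given the other as its reference momentum without changing $T_\pm$. The two polarisation vectors are then multiples of $e_\pm$ and $e_\mp$, and $\varepsilon_a\cdot\varepsilon_b$ equals $[ba]/\langle ab\rangle$ for $T_+$ and $\langle ab\rangle/[ba]$ for $T_-$. Since $e_+\cdot e_-=-1$, the two terms of the average are $-T_+\langle ab\rangle^2/\hat s$ and $-T_-[ab]^2/\hat s$. Thus

$$
\frac12\sum_{i=x,y}T(e_i,e_i)=-\frac{\Omega X_++\Omega^*X_-}{\hat s}, \tag{9}
$$

where

$$
X_+=\frac{\langle1|LP|1\rangle}{\langle12\rangle}=\frac{2\langle13\rangle^2[34]}{\langle12\rangle},\qquad
X_-=\frac{[2|PL|2]}{[12]}=\frac{2[42]^2\langle34\rangle}{[12]},\qquad
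\Omega=\frac{\langle12\rangle^2\langle ab\rangle^2}{\langle1a\rangle\langle1b\rangle\langle2a\rangle\langle2b\rangle}.
$$

All the dependence on the beam direction is in $\Omega$. By the Schouten identity, $\Omega=z+z^{-1}-2$ with $z=\langle1a\rangle\langle2b\rangle/(\langle1b\rangle\langle2a\rangle)$. This cross ratio equals $e^{-\Delta\eta+i\Delta\phi}$, for a suitable orientation of the axes, where $\Delta\eta$ and $\Delta\phi$ are the separations of the jets. Therefore

$$
\Omega=2\left[\cosh(\Delta\eta-i\Delta\phi)-1\right],\qquad |\Omega|=2(\cosh\Delta\eta-\cos\Delta\phi)=\frac{s_{12}}{p_{T1}p_{T2}} . \tag{10}
$$

The soft limit checks both the normalisation and the relative sign in (9). Treating the gluons as soft sets $P=-p_1-p_2$, so that $X_\pm=X_0$. Equation (9) then becomes $4X_0(1-\cosh\Delta\eta\cos\Delta\phi)/\hat s$, which is $X_0$ times the averaged product of the two eikonal factors.

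Restoring the factor $(4\pi\alpha_s/6)(g^2/2)/D_W$ and dividing by (2), we find, up to an overall sign,

$$
\frac{\overline{\mathcal M}_B}{\overline{\mathcal M}_S}=\frac{8\pi^2D_H\,(m_W^2-s_{12})}{Fg^2\hat s^2}\sqrt{\frac{s_{34}}{s_{12}}}\left(\Omega\rho+\frac{\Omega^*}{\rho}\right),\qquad
\rho=\sqrt{\frac{s_{12}}{s_{34}}}\,\frac{\langle13\rangle[34]}{\langle12\rangle[42]} . \tag{11}
$$

Here we have used $X_+X_-=X_0^2\,s_{34}/s_{12}$. Note that $|\rho|^2=s_{13}/s_{24}$.

Now collect events in a missing mass window of full width $\Delta$, with $\Gamma_H\ll\Delta\ll M$. Integration over $\hat s$ replaces $|D_H|^{-2}$ by $\pi/(M\Gamma_H)$ in the signal, and multiplies the background by $2M\Delta$. At each point of the four-fermion phase space,

$$
\boxed{\;\frac{d\sigma_B}{d\sigma_S}=\frac{(\mu-t)^2}{2\kappa}\,\frac{s_{34}}{s_{12}}\left|\Omega\rho+\frac{\Omega^*}{\rho}\right|^2,\qquad
\kappa=\frac{\pi M^2}{\Gamma_H\Delta}\left(\frac{Fg^2}{16\pi^2}\right)^2\;} \tag{12}
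$$

The strong coupling has cancelled, and the leptonic $W$ need not be on shell. For $g^2=0.4265$ and $\Gamma_H=4.1$ MeV, $\kappa=92.7\ \mathrm{GeV}/\Delta$. A relative K factor, or a loss of signal from the window, simply multiplies $\kappa$.

By the Neyman–Pearson lemma, an upper cut on (12) gives the smallest background at any fixed signal efficiency. If the quark and antiquark jets are not distinguished, one averages (12) over the two assignments with weights $s_{13}s_{24}$ and $s_{23}s_{14}$. The proton tags determine the neutrino momentum, so this quantity is measurable.

Equation (12) also settles the question about jet correlations raised in [4, 5]. The angles of the jets relative to the beam enter only through $\Omega$, and the background grows like $e^{2|\Delta\eta|}$ relative to the signal. There is a complete cancellation between the two helicity states when $\rho^2=-\Omega^*/\Omega$, although exploiting it requires flavour tagging.

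To quantify the gain, we discard the lepton information. Averaging over the lepton direction $\mathbf l$ in the $W$ rest frame gives

$$
\overline{|X_+|^2}=\frac{4\mu x_1^2}{3t}M^4,\qquad \overline{|X_-|^2}=\frac{4\mu x_2^2}{3t}M^4,\qquad \overline{X_+X_-^*}=\frac43\mu^2M^4 .
$$

The first two follow from $|X_+|^2=4s_{13}^2s_{34}/s_{12}$ and $|X_-|^2=4s_{24}^2s_{34}/s_{12}$. For the third, write

$$
X_+X_-^*=\frac{4\langle1|p_3P|2\rangle^2}{\langle12\rangle^2}=m_W^4\,(1+\mathbf l\cdot\mathbf V)^2 ,
$$

where the complex vector $\mathbf V$ is independent of $\mathbf l$, and $\mathbf V\cdot\mathbf V=1$ by the Fierz identity.

In the normalisation of (3), the background density is therefore

$$
f_B=\frac{|\Omega|^2A+2\mu t\,\mathrm{Re}\,\Omega^2}{\kappa\,t}=\frac{16\,t}{\kappa\,q}\,\big(A+2\mu t\cos2\alpha\big), \tag{13}
$$

with $A=x_1^2+x_2^2=\lambda+2\mu t-2v$ and $\alpha=\arg\Omega$. This is the factor $1/q$ that motivated the weight (4).

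We next calculate $D=\int q^2f_B$. Put $u^2=(1-c_1^2)(1-c_2^2)$. Then

$$
|\Omega|=\frac{2(1-C)}{u},\qquad |\mathrm{Im}\,\Omega|=2|\sinh\Delta\eta\,\sin\Delta\phi|=\frac{2\,|c_1-c_2|\;|\mathbf n\cdot(\mathbf n_1\times\mathbf n_2)|}{u^2}.
$$

The vectors $\mathbf n_1-\mathbf n_2$ and $\mathbf n_1\times\mathbf n_2$ are orthogonal, so

$$
\big\langle(c_1-c_2)^2[\mathbf n\cdot(\mathbf n_1\times\mathbf n_2)]^2\big\rangle=\tfrac{2}{15}(1-C)(1-C^2).
$$

Using $\cos2\alpha=1-2(\mathrm{Im}\,\Omega)^2/|\Omega|^2$, we obtain

$$
\langle q\cos2\alpha\rangle=(v+t)^2\left[\frac{6+2C^2}{15}-\frac{4(1+C)}{15}\right]=\frac{8}{15}\,t^2 .
$$

Together with (5), this makes the weighted background a polynomial:

$$
\kappa D=\frac{128}{15}\int dx_1dx_2\;t\,\big(QA+2\mu t^3\big)=3.55\times10^{-5}. \tag{14}
$$

The numerical value comes from the last column of table 1. No rapidity cut is needed, because the weight removes the collinear singularities. The effective signal to background ratio is

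$$
r\equiv\frac{N_2}{D}=0.0623\,\kappa . \tag{15}
$$

To see what $\epsilon$ and $r$ mean, suppose that $S$ signal events are expected. Consider the sum of $(N_1/N_2)\,q$ over all events. The signal contributes $\epsilon S$ to both its mean and its variance, and the background contributes $\epsilon S/r$ to its variance. These are the values for a counting experiment with efficiency $\epsilon$ and signal to background ratio $r$.

An ordinary cut can also reach this purity. If $S(\tau)$ and $B(\tau)$ are the integrals of $f_S$ and $f_B$ over $q>\tau$, then

$$
\int_0^\infty2\tau\,[S(\tau)-rB(\tau)]\,d\tau=N_2-rD=0 .
$$

Some threshold on $p_{T1}p_{T2}$ therefore gives $S/B\ge r$, although this argument does not fix its efficiency.

We measure sensitivity by the usual expected (Asimov) significance [13], with the background normalisation taken as known:

$$
Z^2=\frac{2S}{N_0}\int\Big[(f_S+f_B)\ln\Big(1+\frac{f_S}{f_B}\Big)-f_S\Big].
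$$

We apply Bernstein's inequality $2[(1+x)\ln(1+x)-x]\ge x^2/(1+x/3)$, valid for $x\geq0$, and then the Cauchy–Schwarz inequality:

$$
Z^2\;\ge\;\frac{S}{N_0}\int\frac{f_S^2}{f_B+f_S/3}\;\ge\;\frac{S}{N_0}\,\frac{N_1^2}{D+N_2/3}\;=\;\frac{\epsilon\,S}{1/r+1/3}. \tag{16}
$$

The same steps apply when $f_S$ and $f_B$ are replaced by their distributions in $q$. A fit to the single variable $p_{T1}p_{T2}$ thus already satisfies (16), and a fit using the full ratio (12) can only do better.

We now compare with the selection of [4, 5], which requires $|\eta_j|<2.5$ in the centre-of-mass frame. For an on-shell $W$ of either charge and two quark families, (9) and the three-body phase space $M^2dx_1dx_2/(128\pi^3)$ give

$$
\hat\sigma_B=\frac{\alpha_s^2g^2}{48\pi M^2}\int\kappa f_B=0.98\ \mathrm{pb}\times\int\kappa f_B\qquad(\alpha_s=0.118).
$$

The cross section in [5] is 7.2 pb at 120 GeV and 9.8 pb at 140 GeV. Interpolating to 125 GeV gives $\int\kappa f_B\simeq8.0$ inside their cuts. The corresponding signal to background ratio is

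$$
r_0\simeq\kappa N_0/8.0=0.0091\,\kappa ,
$$

with an uncertainty of about 10% from the interpolation and the choice of $\alpha_s$. We have credited this selection with full signal efficiency. Its significance is $Z^2=2S[(1+1/r_0)\ln(1+r_0)-1]$.

Table 2 shows the comparison for the window of [4], $\Delta=0.05M$, for which $\kappa=14.8$. The last two rows include the factor $K=1.5$ that is customarily applied to the signal [7].

| Selection | Signal K factor | Efficiency | $S/B$ | $Z^2/S$ |
|---|---|---|---|---|
| $\lvert\eta_j\rvert<2.5$ [4, 5] | 1 | $\simeq100\%$ | 0.13 | 0.13 |
| Weight $q$ | 1 | 59% | 0.92 | $\ge0.41$ |
| $\lvert\eta_j\rvert<2.5$ [4, 5] | 1.5 | $\simeq100\%$ | 0.20 | 0.19 |
| Weight $q$ | 1.5 | 59% | 1.4 | $\ge0.56$ |

Table 2: Sensitivity to $H\to W(\ell\nu)W^*(jj)$ at $M_H=125$ GeV against the exclusive $W+2$ jet background. For the weighted rows, the efficiency and $S/B$ are the effective values (6) and (15).

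The gain in purity, $r/r_0\simeq7$, is independent of $\kappa$. It therefore does not depend on the mass resolution, the Higgs width or an overall K factor.

Further cuts can only reduce $D$ and $N_2$. If a trigger or acceptance requirement keeps a fraction $p$ of $N_1$, the bound (16) is reduced by at most the factor $p^2$. For example, the requirement $|\eta_j|<2.5$ above rejects less than 2.7% of orientations, each with $u^2<0.027$. Since $\langle u^2\rangle\ge0.4$, it removes less than 0.2% of $N_1$.

Three smaller contributions remain. The first is the interference between signal and background, which has been studied for inclusive production in [14]. By (11) it is proportional to

$$
\frac{(\hat s-M^2)\,\mathrm{Re}\,Y-M\Gamma_H\,\mathrm{Im}\,Y}{|D_H|^2},\qquad Y=\Omega\rho+\Omega^*/\rho .
$$

The first term cancels in a narrow window centred on $M$. Reflection in a plane containing the beam conjugates $Y$ and leaves $q$ and $|X_0|^2$ unchanged, so the second term cancels in the $q$ distribution.

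The second contribution is photon fusion. Since $q\le t_m^2$, any additional background of $B'$ events increases $1/r$ by at most

$$
\frac{t_m^4N_0}{N_2}\,\frac{B'}{S}\simeq8.6\,\frac{B'}{S}.
$$

At 120 GeV, ref. [4] finds 0.015 fb for photon fusion, against 0.40 fb for $H\to WW^*$. Requiring proton $p_T>100$ MeV reduces the former by a factor of 15 and the latter by 10%. Even if all of this background is assigned to the hadronic $W^*$ mode, these values add less than 0.04 to $1/r\simeq1.1$.

The third is the $|J_z|=2$ admixture due to non-forward protons, estimated at about 1.5% of the gluon luminosity [15]. As in [4, 5], we have neglected it.

To summarise, the QCD background is concentrated at small $p_{T1}p_{T2}$, where the signal has no enhancement. Weighting by this variable brings the background down to the level of the signal.

## 4 Conclusions

We have derived the fully differential ratio of the exclusive $W+2$ jet background to the $H\to WW^*$ signal, eq. (12). It gives the optimal leading-order selection at every efficiency. For $M_H=125$ GeV, a simple consequence, the weight $(p_{T1}p_{T2})^2$, improves the signal to background ratio by a factor of about seven at an effective efficiency of 59%. It reduces the luminosity needed for a given significance by a factor of about three. The hadronic $W^*$ mode, which contains most of the triggered semi-leptonic signal near this mass, need not be discarded because of this background.

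To indicate the scale, take 1800 double-tagged Higgs events in 3 ab$^{-1}$ [3] and a branching fraction of 3.1% for this mode with $\ell=e,\mu$. A 9 GeV window keeps 87% of them, so that $S\simeq48$ and $\kappa\simeq8.9$ without a K factor. The expected significance rises from about $1.9\sigma$ to at least $3.6\sigma$. Both figures are roughly halved if the cross section is 0.4 fb rather than 1.7 fb.

These figures are not a detector-level projection. They omit trigger losses, the reconstruction of jets with $p_T$ of 10–30 GeV, and overlap backgrounds from pile-up, which will be important at high luminosity. Higher-order corrections may also change the shapes of the distributions. Equation (12) can be used directly as the discriminant in a simulation that includes these effects.
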